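# A short proof of Zou's theorems on travel time tomography in transversely isotropic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zou proved that qP and qSV travel times determine one or two parameters of a transversely isotropic medium among perturbations of thin support, with stability estimates for arbitrary support. We give a short proof of all three of his main theorems. Two integrations by parts along rays put the relevant operator in the form of a heat operator, and an energy estimate then replaces the parametrix construction.

## 1. Introduction

### Setting

A transversely isotropic medium in $\mathbb R^3$ is given by a unit vector field $n$, the axis, and parameters $a_{11},a_{33},a_{55},a_{66},E^2$, all smooth. The parameter $E^2$ may be negative, and $a_{66}$ plays no role here. For a covector $\xi$ put $q=n\cdot\xi$ and $\xi'=\xi-qn$. With $\alpha=a_{11}-a_{55}$ and $\beta=a_{33}-a_{55}$, the Hamiltonians of the qP mode $(+)$ and the qSV mode $(-)$ are
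$$G_\pm=a_{55}|\xi|^2+\tfrac12\Big(\alpha|\xi'|^2+\beta q^2\pm\sqrt{(\alpha|\xi'|^2+\beta q^2)^2-4E^2|\xi'|^2q^2}\Big).$$
As usual $\alpha>0$, and the radicand is positive for $\xi\ne0$.

Fix a background medium and a smooth bounded domain $\Omega$. As in [Z1], we assume the following for each mode used.

- The Hessian $G_{\xi\xi}$ is positive definite. So for each $x$ and $\omega\in S^2$ there is a unique solution $(\gamma,\xi)$ of $\dot\gamma=G_\xi$, $\dot\xi=-G_x$ with $\gamma(0)=x$ and $\dot\gamma(0)=\omega$. We call $\gamma=\gamma_{x,\omega}$ a ray.
- There are no conjugate points: $(\omega,t)\mapsto\gamma_{x,\omega}(t)$ is a local diffeomorphism for $t\neq0$.
- The boundary $\partial\Omega$ is strictly convex for the rays, and no ray is trapped in $\Omega$.

Write $\mathbf a=(a_{11},a_{33},E^2)$. A second medium has the same $n$ and $a_{55}$, and parameters $\tilde{\mathbf a}=\mathbf a+r$ with $r\in C_c^\infty(\Omega;\mathbb R^3)$. As in [Z1], the *data* of a mode are its lens data: the exit time, exit point and exit covector of each ray entering $\Omega$.

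### Known results

De Hoop, Uhlmann and Vasy [HUV] recovered $a_{11}$ from qP data under a convex foliation condition. They found that the operators attached to the other parameters are not elliptic.

Zou [Z1] discovered that these operators are of parabolic type. His Theorems 1.1–1.3 give $\|\nabla r\|_{L^2}\le C\|r\|_{H^{1/2}}$ when the data agree, and $r=0$ when the support also has small width. (Numbering follows the arXiv version.) His proof uses pseudolinearization, stationary phase to second order, a refinement of Boutet de Monvel's calculus [B], and five separate inversions of matrix symbols. I know of no other proof. The sequel [Z2] recovers one parameter under a convex foliation condition instead, using a more elaborate calculus.

### The theorem

We treat four cases.

- **(a)** qP data are used, and only $a_{11}$ is unknown.
- **(b)** qP data are used, and the only unknown is $a_{33}$ or $E^2$. Or qSV data are used, and the only unknown is $E^2$ or $a_{11}$; for $a_{11}$ we assume $E^2\neq0$ on $\overline\Omega$.
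- **(c)** Both modes are used, and $a_{11}$ is known.
- **(d)** Both modes are used, and both media satisfy a smooth relation $F(x,\mathbf a)=0$, with $\partial F/\partial a_{33}\ne0$ at $(x,\mathbf a(x))$ for $x\in\overline\Omega$.

Put $a_+=a_{11}$ and $a_-=a_{55}$. The nondegeneracy condition for the mode $\pm$ is
$$\operatorname{div}(n/a_\pm)\neq0\quad\text{on }\overline\Omega.\tag{N}$$

**Theorem.** *In any of the cases (a)–(d), assume (N) for each mode used, except for qP in (a) and (d). For every $M$ there is a constant $C$, depending only on $M$, $\Omega$, $F$ and the background, with the following property. If $\|r\|_{H^{12}}\le M$ and the two media have the same data, then*
$$\|r\|_{H^1}\le C\|r\|_{L^2}.\tag{1}$$
*If in addition $\{r\ne0\}$ has volume less than $1/C$, then $r=0$.*

This contains Zou's three theorems. Cases (a) and (b) are his Theorem 1.1. Case (c), together with case (d) for known $a_{33}$, is his Theorem 1.2. All three relations in his Theorem 1.3 fall under (d). Estimate (1) implies his estimate, and a subset of $\Omega$ of width $\varepsilon$ has volume at most $\varepsilon(\operatorname{diam}\Omega)^2$. The versions with a data term are (6) and Section 6 below.

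Neither (N) nor $M$ narrows what is proved in [Z1].

- Zou works "under suitable geological assumptions". They are imposed in his Theorems 2.1 and 4.5, on which Theorems 1.1–1.3 rest, although those three statements do not repeat them. They say that, for one orientation of $n$, one has $\omega\cdot(\omega\cdot\nabla)n>0$ for unit $\omega\perp n$, and $n\cdot\nabla a_\pm<0$. This gives $\operatorname{div}n>0$, hence (N). We weaken these assumptions but do not remove them.
- Zou's constants depend on both media. The number $M$ makes the dependence on the second medium explicit.

**What is new** is the proof, which needs none of the four ingredients listed above. It uses no result of [Z1], and only the basic calculus of classical pseudodifferential operators, including the ordinary Gårding inequality [H, §18.1]. It also drops several hypotheses of [Z1]: integrability of $n^\perp$, the invertibility condition on the second flow, and the monotonicity and linearity restrictions in Theorem 1.3.

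The parabolic viewpoint is Zou's. Absorbing a quadratic error by interpolation follows Stefanov and Uhlmann [SU]. The energy argument is modelled on the classical ones of Hörmander, Kohn and Radkevich; see [H, Ch. XXII].

## 2. Reduction to a linear estimate

Write $\|\cdot\|_s$ for the $H^s(\mathbb R^3)$ norm. Put $K=\overline\Omega$, and then enlarge $\Omega$ by a thin collar of strictly convex surfaces. A ray leaving $K$ crosses the collar without returning, so the hypotheses and the equality of the data persist. Now $r$ lies in $C_K^\infty$, the smooth functions supported in the fixed compact set $K\subset\Omega$. Fix an open set $U$ with $K\subset U\Subset\Omega$. Only a neighbourhood of $\overline\Omega$ matters, so we take all coefficients constant near infinity.

By Sobolev embedding and interpolation,
$$\|r\|_{C^4}^2\le C\|r\|_6^2\le C\|r\|_0\|r\|_{12}\le CM\|r\|_0.\tag{2}$$
Estimate (1) is trivial when $\|r\|_0$ exceeds a fixed positive constant. We may therefore assume that $\|r\|_{C^4}$ is small. We write $O_2$ for any function whose $C^3$ norm on compact sets is at most $C\|r\|_{C^4}^2$.

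### Linearization

Fix a mode and $(x,\omega)\in\Omega\times S^2$. Let $z=(\gamma,\xi)$ be the background trajectory. Its entry and exit times $t_0<0<t_1$ are smooth in $(x,\omega)$, by strict convexity. Let $\tilde z=(\tilde\gamma,\tilde\xi)$ be the trajectory of the second Hamiltonian $\tilde G$ with $\tilde z(t_0)=z(t_0)$. Define the mismatch
$$D(x,\omega)=\xi(t_1)\cdot\big(\tilde\gamma(t_1)-\gamma(t_1)\big).$$
It vanishes when the data agree.

By Gronwall's inequality, $\tilde z-z$ is $O(\|r\|_{C^4})$ in $C^3$ as a function of $(x,\omega,t)$. Conservation of energy gives $\tilde G(\tilde z)=G(z)$. Euler's identity then gives $\tilde\xi\cdot\tilde G_\xi(\tilde z)=\xi\cdot G_\xi(z)$. Hence, by Taylor's formula,
$$\begin{aligned}
\frac d{dt}\big[\xi\cdot(\tilde\gamma-\gamma)\big]
&=-G_x(z)\cdot(\tilde\gamma-\gamma)-\tilde G_\xi(\tilde z)\cdot(\tilde\xi-\xi)\\
&=\tilde G(z)-\tilde G(\tilde z)+O_2=(\tilde G-G)(z)+O_2.
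\end{aligned}$$
Integration gives the classical first variation formula
$$D=\int_{t_0}^{t_1}(\tilde G-G)(z(t))\,dt+O_2.\tag{3}$$

### Choice of unknowns

Expanding the square root at $q=0$ gives
$$G_\pm=a_\pm|\xi'|^2+h_\pm q^2+q^4g_\pm,\qquad h_+=a_{33}-\frac{E^2}{\alpha},\quad h_-=a_{55}+\frac{E^2}{\alpha},\tag{4}$$
where $g_\pm$ is smooth in $(x,\mathbf a,\xi)$ for $\xi\ne0$. Write $\delta h=\partial_{\mathbf a}h\cdot r$, the derivative being taken at the background. Index the modes used by $k$, with qP first, and define unknowns $u_k$ and exponents $m_k$ as follows.

| case | (a) | (b) | (c) | (d) |
|---|---|---|---|---|
| $u$ | $\delta a_{11}$ | $\delta h_\pm$ | $(\delta h_+,\delta h_-)$ | $(\delta a_{11},\delta h_-)$ |
| $m$ | $0$ | $2$ | $(2,2)$ | $(0,2)$ |

In (a)–(c), the formulas for $h_\pm$ show that $u$ is a system of linear coordinates on the space of allowed values of $r$. In (d), the kernel of $r\mapsto u$ is the $a_{33}$-axis, so $u$ gives coordinates on $\ker\partial_{\mathbf a}F$; moreover $\partial_{\mathbf a}F\cdot r=O_2$. Thus in every case $r=J(x)u+O_2$, with a smooth matrix $J$ independent of $r$.

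Let $\nu=n\cdot\dot\gamma=\partial_qG$ be the axial component of the velocity. It is odd in $q$, and $\partial_q\nu>0$. So $h_\pm>0$, and $q$ is a smooth positive multiple of $\nu$. Call $\{(x,\omega)\in\Omega\times S^2:\omega\perp n(x)\}$ the *equator*. There $q/\nu=1/(2h_\pm)$ and $\xi=\omega/(2a_\pm)$.

We divide the unknown $\delta a_{11}$ by $4a_{11}^2$ and the unknowns $\delta h_\pm$ by $4h_\pm^2$, keeping the names $u$ and $J$. Since $\delta a_-=0$, formula (4) yields
$$\tilde G_k-G_k=\nu^{m_k}\sum_l w_{kl}u_l+O_2,\qquad w=I\ \text{ on the equator}.\tag{5}$$
Here the $w_{kl}$ are real, smooth and independent of $r$. We regard them as functions of position and velocity.

### Averaging over directions

For a smooth amplitude $c(x,\omega,t)$ with compact support in $\{x\in\Omega,\ t_0<t<t_1\}$, put
$$N[c]u(x)=\int_{S^2}\int c(x,\omega,t)\,u(\gamma_{x,\omega}(t))\,dt\,d\omega.$$
Inside an amplitude, $n$, $\nu$ and $\dot\gamma$ are evaluated on the ray at time $t$. We write $N_k$ to specify the mode.

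Choose $0\le\chi\in C_c^\infty(\Omega\times S^2)$ equal to $1$ on the equator over $\overline U$. Take its support so close to the equator that all entries of $w-I$ have modulus at most $1/4$ there. Let $\phi\in C_c^\infty(\Omega)$ equal $1$ on the projection of $\operatorname{supp}\chi$. Define
$$P_{kl}=N_k\big[\nu^{m_k}\,\chi(x,\omega)\,\phi(\gamma)\,w_{kl}(\gamma,\dot\gamma)\big],\qquad f_k(x)=\int_{S^2}\chi D_k\,d\omega.$$
The matrix operator $P$ is independent of $r$. By (3) and (5), $f=Pu+O_2$.

**Proposition.** *For every $s$ and all $u\in C_K^\infty$,*
$$\|u\|_s\le C_s\big(\|Pu\|_{s+2}+\|u\|_{s-1}\big).$$
*In case (a), $s+2$ may be replaced by $s+1$.*

**Proof of the Theorem.** The Proposition with $s=1$ and (2) give, whether or not the data agree,
$$\|r\|_1\le C\big(\|f\|_3+\|r\|_0+\|r\|_{C^4}^2\big)\le C\big(\|f\|_3+\|r\|_0\big).\tag{6}$$
If the data agree, then $f=0$ and (1) follows. Let $V$ be the volume of $\{r\neq0\}$. The Hölder and Sobolev inequalities give
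$$\|r\|_0\le V^{1/3}\|r\|_{L^6}\le CV^{1/3}\|r\|_1\le CV^{1/3}\|r\|_0.$$
So $r=0$ if $V$ is small. ∎

It remains to prove the Proposition.

## 3. Integration by parts along rays

Let $\Psi^\mu$ denote the classical pseudodifferential operators of order $\mu$ on $\mathbb R^3$, possibly matrix valued. Let $\sigma$ denote the principal symbol, which we always evaluate at $|\zeta|=1$. Put $\Lambda=(1-\Delta)^{1/2}$. The first lemma is standard; see [FSU, §4].

**Lemma 1.** *$N[c]\in\Psi^{-1}$, and $\sigma(N[c])(x,\zeta)=2\pi\int_{\omega\perp\zeta}c(x,\omega,0)\,d\omega$.*

*Proof.* The part of the integral away from $t=0$ has a smooth kernel, because there are no conjugate points. For small $t$ write $\gamma=x+t\,e(x,\omega,t)$, where $e=\omega$ at $t=0$. The substitution $(\omega,t)\mapsto(e/|e|,t|e|)$ fixes $\{t=0\}$ and has Jacobian $1$ there. It reduces us to $\gamma=x+t\omega$ without changing $c|_{t=0}$.

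The full symbol is then $\int_{S^2}\hat c(x,\omega,\omega\cdot\zeta)\,d\omega$, where $\hat c(x,\omega,\tau)=\int e^{it\tau}c\,dt$ is Schwartz in $\tau$. Use $\tau=\omega\cdot\zeta$ and the angle $\theta$ about $\zeta$ as coordinates, so that $d\omega=|\zeta|^{-1}d\tau\,d\theta$. Taylor expansion of the argument $\omega$ in $\tau/|\zeta|$ gives a classical expansion with the stated leading term. ∎

Put
$$\partial_n=n\cdot\nabla,\qquad Z=\nabla-n\partial_n,\qquad\Sigma=\{(x,\zeta):\zeta\parallel n(x)\}.$$
Thus $Z$ is a column of three vector fields $Z_j$, and $n^TZ=0$. It acts componentwise on vector-valued functions.

Let $\mathcal R^\mu$ consist of the operators in $\Psi^\mu$ whose principal symbol vanishes on $\Sigma$. This vanishing is preserved by composition on either side. We have $Z_j\in\mathcal R^1$, and $N[c\nu]\in\mathcal R^{-1}$ by Lemma 1. The symbols of the $Z_j$ are defining functions for $\Sigma$, so Taylor's formula gives
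$$\mathcal R^\mu=\Psi^{\mu-1}Z+\Psi^{\mu-1}.\tag{7}$$

We will use operators of the form
$$L=Z^*AZ+iB,\qquad A\in\Psi^{\mu-2},\quad B\in\Psi^{\mu-1}.\tag{8}$$
This form is stable under composition. Indeed, for $T\in\Psi^\lambda$,
$$LT=Z^*(AT)Z+iBT+Z^*A[Z,T],\qquad Z^*A[Z,T]\in\mathcal R^{\mu+\lambda-1}.\tag{9}$$
So $LT$ has the form (8), with $\sigma(A)$ and $\sigma(B)|_\Sigma$ multiplied by $\sigma(T)$. The same holds for $TL$.

**Lemma 2.** *$N[c\nu^2]$ has the form (8) with $\mu=-1$ and*
$$\sigma(A)(x,\zeta)=2\pi\int_{\omega\perp\zeta}c\,\Gamma\,d\omega,\qquad\sigma(B)(x,\pm n)=\pm2\pi\int_{\omega\perp n}c\,\dot\nu\,d\omega.$$
*Here $\Gamma=\dot\gamma\dot\gamma^T+\nu^2I+nn^T$, and the integrands are taken at $t=0$.*

*Proof.* We sum over repeated indices. Along a ray, $\frac d{dt}u(\gamma)=\nu\,\partial_nu+\dot\gamma_jZ_ju$. Integration by parts in $t$ therefore gives, for every amplitude $b$,
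$$N[b\nu]\partial_n=-N[b\dot\gamma_j]Z_j-N[\dot b].$$
Apply this with $b=c\nu$ and then with $b=c\dot\gamma_j$. Modulo $\mathcal R^0$,
$$\begin{aligned}
N[c\nu^2]\partial_n^2&\equiv-N[c\nu\dot\gamma_j]\partial_nZ_j-N[c\dot\nu]\partial_n\\
&\equiv N[c\dot\gamma_j\dot\gamma_l]Z_lZ_j-N[c\dot\nu]\partial_n.
\end{aligned}$$
Up to sign, the discarded terms are $N[\dot c\nu]\partial_n$, $N[c\nu\dot\gamma_j][Z_j,\partial_n]$ and $N[\partial_t(c\dot\gamma_j)]Z_j$. Each has order $0$ and contains a factor $\nu$ or $Z_j$.

Next, $\Lambda^2=-\partial_n^2-Z_jZ_j$ up to first order terms, and $Z_j^*=-Z_j$ up to a function. Hence, still modulo $\mathcal R^0$,
$$N[c\nu^2]\Lambda^2\equiv Z^*N[c\Gamma]Z+N[c\dot\nu]\partial_n.$$
The term $nn^T$ in $\Gamma$ contributes nothing, since $n^TZ=0$. Absorb the $\mathcal R^0$ error into $iB$, compose with $\Lambda^{-2}$ using (9), and apply Lemma 1. ∎

## 4. The energy estimate

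Call an operator of the form (8) *parabolic* if

- $\sigma(B)$ is Hermitian on $\Sigma$, and
- over $U$, the Hermitian part of $\sigma(A)$ is positive definite and $\sigma(B)|_\Sigma$ is invertible.

The model is $-\partial_1^2-\partial_2^2+\partial_3$.

**Lemma 3.** *If $L\in\Psi^{-1}$ is parabolic, then $\|u\|_s\le C_s(\|Lu\|_{s+2}+\|u\|_{s-1})$ for $u\in C_K^\infty$.*

*Proof.* By (9), $L'=\Lambda^{2s+2}L$ is parabolic. Write $L'=Z^*AZ+iB$ with $A\in\Psi^{2s-1}$ and $B\in\Psi^{2s}$. Put
$$X=\|Zu\|_{s-1/2},\qquad Y=\|u\|_{s-1/2},\qquad\Pi=\|L'u\|_{-s}\|u\|_s=\|Lu\|_{s+2}\|u\|_s.$$

First pair $L'u$ with $u$ and take real parts. Gårding's inequality gives $\operatorname{Re}\langle AZu,Zu\rangle\ge X^2/C-CY^2$. Since $B-B^*\in\mathcal R^{2s}$, (7) gives $|\operatorname{Re}\langle iBu,u\rangle|\le C(X+Y)Y$. Therefore
$$X^2\le C(\Pi+Y^2).$$

Next pair $L'u$ with $Tu$, where $T=\Lambda^{-2s}B\in\Psi^0$. Since $ZT=TZ+[Z,T]$,
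$$\|Bu\|_{-s}^2\le|\langle L'u,Tu\rangle|+|\langle AZu,ZTu\rangle|\le C\Pi+CX(X+Y)\le C(\Pi+Y^2).$$

Finally, the first order system $(Z,\Lambda^{1-2s}B)$ has injective principal symbol over $U$. The elliptic estimate gives
$$\|u\|_s^2\le C\big(\|Zu\|_{s-1}^2+\|Bu\|_{-s}^2+\|u\|_{s-1}^2\big)\le C(\Pi+Y^2).$$
Use $Y^2\le\|u\|_s\|u\|_{s-1}$ and divide by $\|u\|_s$. ∎

## 5. Proof of the Proposition

**Case (a).** Every great circle meets the equator. So $P$ is elliptic of order $-1$ over $\overline U$, by Lemma 1, and the elliptic estimate applies.

**Cases (b) and (c).** By Lemma 3, it suffices to show that $P$ is parabolic. Apply Lemma 2 to each entry. At $t=0$ the matrix $\Gamma=\omega\omega^T+(n\cdot\omega)^2I+nn^T$ is the same for both modes, so
$$\sigma(A)=2\pi\int_{\omega\perp\zeta}\chi\;w\otimes\Gamma\,d\omega.$$
We have $\Gamma\ge0$, and the symmetric part of $w$ is at least $\frac12I$ on $\operatorname{supp}\chi$. So the positivity condition follows from
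$$\int_{\omega\perp\zeta}\chi\,\Gamma\,d\omega>0\qquad(x\in U).\tag{10}$$
If $\zeta\parallel n$, then (10) holds because $n$ and the vectors $\omega\perp n$ span $\mathbb R^3$. Otherwise the circle $\omega\perp\zeta$ crosses the equator transversally. It then contains points where $\chi>0$ and $n\cdot\omega\ne0$, and $\Gamma>0$ at those points.

To find $\sigma(B)$ we compute $\dot\nu$ on the equator, omitting the mode index. By (4), $G=a|\xi|^2+O(q^2)$ and $\nu=2hq+O(q^3)$. So on the equator $\xi=\omega/(2a)$ and $\dot\xi=-\nabla a/(4a^2)$, and
$$\dot\nu=2h\,\frac d{dt}(n\cdot\xi)=\frac ha\,\omega\cdot(\omega\cdot\nabla)n-\frac{h\,\partial_na}{2a^2}.$$
Since $|n|=1$, the trace of $\nabla n$ on $n^\perp$ is $\operatorname{div}n$. Hence
$$\int_{\omega\perp n}\dot\nu\,d\omega=\pi h\operatorname{div}(n/a).\tag{11}$$
Because $w=I$ on the equator, $\sigma(B)|_\Sigma$ is real and diagonal. Over $U$ its entries are $\pm2\pi^2h_k\operatorname{div}(n/a_k)$, which are nonzero by (N). So $P$ is parabolic.

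**Case (d).** As in case (a), $P_{11}$ is elliptic over $\overline U$. Let $Q\in\Psi^1$ be a parametrix there, and put $R=QP_{12}$. Since $w_{12}=0$ on the equator, $R\in\mathcal R^0$. Over $U$, the symbol $\sigma(R)$ is real and $|\sigma(R)|\le1/3$, because $|w_{12}|\le1/4$ and $w_{11}\ge3/4$ on $\operatorname{supp}\chi$.

Eliminate $u_1$ from the system $Pu=y$. With $S$ smoothing,
$$u_1=Qy_1-Ru_2+Su_1,\qquad(P_{22}-P_{21}R)u_2=y_2-P_{21}Qy_1-P_{21}Su_1.$$
By Lemma 2 and (9), the operator $P_{22}-P_{21}R$ has the form (8), with the same $\sigma(B)|_\Sigma$ as $P_{22}$ and with
$$\sigma(A)=2\pi\int_{\omega\perp\zeta}\chi\,\big(w_{22}-\sigma(R)w_{21}\big)\,\Gamma\,d\omega.$$
Over $U$, the factor in parentheses is at least $\frac34-\frac1{12}$ on $\operatorname{supp}\chi$. So this operator is parabolic, by (10), (11) and (N) for qSV. Lemma 3 gives $\|u_2\|_s\le C(\|y\|_{s+2}+\|u\|_{s-1})$. The formula for $u_1$ then gives the same bound for $\|u_1\|_s$. ∎

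The Theorem is now proved.

*Remark.* In case (b), $i\sigma(B)|_\Sigma$ is the invariant subprincipal symbol of $P$ on $\Sigma$, so (N) says exactly that this symbol does not vanish over $K$. Formula (3.12) of [Z1] has a larger coefficient on the curvature term than (11). It records the subleading term of the left symbol in Cartesian coordinates, to which $Z^*AZ$ also contributes. Zou's geological assumptions make both expressions nonzero.

## 6. The estimates for Zou's operators

Zou also states his stability estimates in operator form [Z1, Corollary 5.5 and Proposition 5.7]:
$$\|\nabla\rho\|_0\le C\big(\|\mathcal N\nabla\rho+\tilde{\mathcal N}\rho\|_2+\|\rho\|_{1/2}\big).\tag{12}$$
Here $\rho\in C_K^\infty$ has one component for each unknown parameter. We did not need (12), but the same proof gives it, with $\chi$ chosen as in Section 2.

For each mode let $W=\int_0^1\partial_{\mathbf a}G(\mathbf a+\tau r)\,d\tau$, restricted to the unknown parameters. By the definitions [Z1, (2.3)–(2.6)], the corresponding row of $\mathcal N$ is $N[\Phi W]$, where $\Phi$ is a $3\times3$ amplitude equal to $-\chi I_3$ at $t=0$. The corresponding row of $\tilde{\mathcal N}$ is $N[\tilde c]$, with $\tilde c$ linear in the first derivatives of $W$.

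The structure (5) holds for $W$, with $\delta h_\pm$ replaced by its average over $\tau$. Put $v=J^{-1}\nabla\rho$, where $J$ is the resulting change of unknowns. Then $\mathcal N\nabla\rho=-Pv$, where $P$ is as before, except that its amplitudes at $t=0$ are tensored with $I_3$.

In a row with $m_k=2$, the weight $W$ is divisible by $\nu^2$. So $\tilde c$ is divisible by $\nu$, and that row of $\tilde{\mathcal N}$ lies in $\mathcal R^{-1}$. Now write
$$\tilde{\mathcal N}\rho=\tilde{\mathcal N}\Lambda^{-2}\rho-\tilde{\mathcal N}\Lambda^{-2}\operatorname{div}(Jv).$$
The first term has $H^2$ norm at most $C\|\rho\|_0$. The second changes $P$ by an operator in $\Psi^{-2}$ whose rows with $m_k=2$ lie in $\mathcal R^{-2}$.

Such a change does not affect $\sigma(A)$, $\sigma(B)|_\Sigma$, or the principal symbol of a row with $m_k=0$. These are all that Section 5 used. The Proposition with $s=0$ therefore applies to $v$, and gives (12) with $\|\rho\|_0$ in place of $\|\rho\|_{1/2}$. In case (a) the $H^2$ norm becomes an $H^1$ norm, as in [Z1, Proposition 5.1].
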